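# The exact price of self-similarity for adaptive confidence bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong showed that a confidence band adapting over self-similar Hölder classes, with a fixed self-similarity constant $\varepsilon$, pays a penalty between two constant multiples of $\varepsilon^{-1/(2\gamma+1)}$. We find the exact constant as $\varepsilon\to0$, and we allow $\varepsilon=\varepsilon_n$ to vanish with the sample size. Among sequences $\varepsilon_n=n^{-o(1)}$, the $\varepsilon^{-1/(2\gamma+1)}$ law holds if and only if $\log(1/\varepsilon_n)=O(\sqrt{\log n})$. For $\varepsilon_n=n^{-a}$ we determine the optimal rate for all $a$ except one critical value, at which the rate exponent can jump. One band, honest at every sample size, attains these bounds.

## 1. Setting and results

### 1.1 Setting

We follow Armstrong [1]. We observe $dY=f\,dt+\sigma_n\,dW$ on $[-2\eta_0,1+2\eta_0]$, where $\sigma_n=\sigma/\sqrt n$ and $\eta_0>0$. Fix $0<2\alpha<\beta<1$.

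A band $\mathcal B=(\mathcal B(x))_{x\in[0,1]}$ is *honest* over $\mathcal F$ if $P_f(f(x)\in\mathcal B(x)\text{ for all }x)\ge1-\alpha$ for every $f\in\mathcal F$. Its *length* is the supremum of the lengths of the intervals $\mathcal B(x)$. Put
$$R_n^*(\mathcal G,\mathcal F)=\inf_{\mathcal B\text{ honest over }\mathcal F}\ \sup_{f\in\mathcal G}\ \big(\beta\text{-quantile of the length of }\mathcal B\text{ under }P_f\big).$$

For $s>0$ write $m=\lceil s\rceil-1$ and $\delta=s-m\in(0,1]$. For $f:\mathbb R\to\mathbb R$ let
$$[f]_s=\sup_{x\ne y}\frac{|f^{(m)}(x)-f^{(m)}(y)|}{|x-y|^\delta}.$$

Let $K$ be a kernel such that $K(x+1,y+1)=K(x,y)$, the map $x\mapsto K(x,\cdot)$ is continuous into $L^2$, and $K(x,y)=0$ for $|x-y|>C_K$, where $C_K$ is a positive integer. These conditions follow from the kernel conditions in [1]. Define
$$K_jf(x)=\int2^jK(2^jx,2^jy)f(y)\,dy,\qquad b_j(f)=\sup_{[0,1]}|f-K_jf|.$$
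Fix $j_0$ with $2^{j_0}\ge\max\{16(C_K+1),C_K/\eta_0\}$. Fix also a parameter range $\mathcal T=[\underline\gamma,\overline\gamma]\times[\underline B,\overline B]\subset(0,\infty)^2$, where $\underline B=\overline B$ is allowed. The self-similar classes are
$$\mathcal S(s,L,\varepsilon)=\{f:[f]_s\le L,\ b_j(f)\ge\varepsilon L2^{-js}\text{ for all }j\ge j_0\},\qquad \mathcal F(\varepsilon)=\bigcup_{(s,L)\in\mathcal T}\mathcal S(s,L,\varepsilon).$$

The true parameter $(\gamma,B)\in\mathcal T$ is fixed. As in [1], we assume that the usual bias bound holds at $\gamma$, that is,
$$\Lambda:=\sup\{b_0(f):[f]_\gamma\le1\}<\infty.$$
A narrow bump shows that $\Lambda>0$. By scaling and periodicity,
$$b_j(f)\le\Lambda[f]_\gamma2^{-j\gamma}.\tag{1}$$

Finally, put $\nu=\sigma^2(\log n)/n$, $N=\log(1/\nu)$, $\rho(s)=\nu^{s/(2s+1)}$, and
$$A_s=\sup\{g(0):[g]_s\le1,\ \|g\|_2\le1\},\qquad \psi_n(s,L)=A_sL^{\frac1{2s+1}}\Big(\frac{2\nu}{2s+1}\Big)^{\frac s{2s+1}}.$$
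The quantity $\psi_n(s,L)$ is the exact asymptotic minimax sup-norm risk over a Hölder ball, found by Korostelev [11] and Donoho [4].

### 1.2 Previous results

Honest bands cannot adapt over full Hölder balls (Low [13]). Giné and Nickl [7] restored adaptation, up to a slowly diverging factor, under self-similarity. Bull [2] and Chernozhukov, Chetverikov and Kato [3] attained the rate $\rho(\gamma)$ for fixed $\varepsilon$. The necessity of conditions of this kind is studied in [2, 9] and, for $L^2$ balls, in [14].

To my knowledge, the best result on the dependence on $\varepsilon$ is that of Armstrong [1, Theorems 2.1–2.3]. For fixed small $\varepsilon$ and $n\to\infty$, he bounds the optimal length above and below by constant multiples of
$$(B/\varepsilon)^{1/(2\gamma+1)}\rho(\gamma).$$
The two constants do not match. He also notes that his arguments do not cover $\varepsilon_n\to0$, and suggests that they may extend to sufficiently slow sequences.

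### 1.3 New results

Call $(s,L)\in\mathcal T$ *$\varepsilon$-feasible* if
$$\varepsilon L2^{-js}\le\Lambda B2^{-j\gamma}+\psi_n(s,L)\qquad\text{for all }j\ge j_0,\tag{2}$$
and set
$$W_n(\varepsilon)=\sup\{\psi_n(s,2L):(s,L)\text{ is }\varepsilon\text{-feasible}\}.$$
Define also
$$q(s)=\frac{s(\gamma-s)}{\gamma(2s+1)},\qquad a_c=q(\underline\gamma),\qquad\gamma_*(a)=\min\{s\in[\underline\gamma,\gamma]:q(s)\le a\}.$$

**Theorem A.** Let $\gamma>\underline\gamma$. There is $\varepsilon_0>0$ with the following property. Let $\varepsilon_n=\nu^{a_n}\to0$, where $a_n\to a\in[0,\infty]$ and $a\ne a_c$; the value $\varepsilon_n=0$ is allowed. Let $\varepsilon_n\le\varepsilon_n'\le\varepsilon_0$, and put
$$R_n=R_n^*\big(\mathcal S(\gamma,B,\varepsilon_n'),\mathcal F(\varepsilon_n)\big),\qquad\gamma_n=\gamma_*(a_n),\qquad\gamma_\infty=\gamma_*(a).$$

1. We have $R_n\asymp\rho(\gamma_n)$.
2. Suppose that $a=0$ or that $\gamma_\infty$ is not an integer (the *regular case*). Then for every $\theta\in(0,1)$ and all large $n$,
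$$\theta\,W_n(\varepsilon_n/\theta)\le R_n\le\theta^{-1}W_n(\theta\varepsilon_n).$$

The upper bounds are attained by one band that does not depend on $(\gamma,B,\theta)$ and is honest over $\mathcal F(\varepsilon_n)$ for every $n\ge2$.

**Corollary B.** In the setting of Theorem A, the following hold.

1. If $a=0$, then $R_n\sim\psi_n\big(\gamma,\,2\Lambda B\,\varepsilon_n^{-\gamma/\gamma_n}\big)$. If also $\log^2(1/\varepsilon_n)/\log n\to t\in[0,\infty]$, then
$$\frac{R_n}{\psi_n(\gamma,2\Lambda B/\varepsilon_n)}\longrightarrow e^{t/\gamma}.$$
2. If $a<a_c$, then $2\gamma_*(a)+1=b+\sqrt{b^2-2\gamma-1}$, where $b=\gamma+1-2\gamma a$.
3. If $a>a_c$, then $R_n\asymp\rho(\underline\gamma)$, so the rate does not adapt at all. If moreover $\underline\gamma$ is not an integer, then $R_n\sim\psi_n(\underline\gamma,2\overline B)$.
4. The rate exponent is discontinuous at $a_c$ exactly when $2\gamma+1>(2\underline\gamma+1)^2$. It then drops from $(\gamma-\underline\gamma)/(2\gamma+1)$ to $\underline\gamma/(2\underline\gamma+1)$.

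For example, when $\gamma=2$ and $\underline\gamma=1/4$, the exponent drops from $7/20$ to $1/6$ at $a=7/48$.

The next theorem treats a known exponent. Part 1 is the non-adaptive benchmark, the analogue for bands of [4, 11]. Part 2 gives the exact constant in [1, Theorem 2.1] when the penalty is large.

**Theorem C.**

1. If $0\le\varepsilon_n\le\varepsilon_0$, then $R_n^*(\mathcal S(\gamma,B,\varepsilon_n),\mathcal S(\gamma,B,\varepsilon_n))\sim2\psi_n(\gamma,B)$.
2. Suppose also that $j_0$ exceeds a constant depending on $K$ and $\gamma$. Let $\overline B_n\le\infty$ and $\varepsilon_n\le\varepsilon_n'\le\Lambda$. If $L_n=\min\{\Lambda B/\varepsilon_n,\overline B_n\}$ satisfies $L_n\to\infty$ and $L_n=n^{o(1)}$, then
$$R_n^*\Big(\mathcal S(\gamma,B,\varepsilon_n'),\bigcup_{\underline B\le L\le\overline B_n}\mathcal S(\gamma,L,\varepsilon_n)\Big)\sim\psi_n(\gamma,2L_n).$$

In the order of limits used in [1], we obtain the exact adaptation penalty.

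**Corollary D.** Let $\gamma>\underline\gamma$ and $\mathcal S_\varepsilon=\mathcal S(\gamma,B,\varepsilon)$. Both the lower and the upper limit, as $n\to\infty$, of $R_n^*(\mathcal S_\varepsilon,\mathcal F(\varepsilon))/R_n^*(\mathcal S_\varepsilon,\mathcal S_\varepsilon)$ equal
$$(1+o(1))\ \frac12\Big(\frac{2\Lambda}{\varepsilon}\Big)^{1/(2\gamma+1)}\qquad\text{as }\varepsilon\downarrow0.$$

Two ideas drive the proofs.

- **Reflection.** The processes $\dot Y$ and $2f-\dot Y$ have the same law. By concentration, sup-type seminorms of the two nearly agree. This halves the diameter of a multiscale confidence set at scales where $f$ is small.
- **Hidden spikes.** A rough function can meet the self-similarity condition, even at coarse scales, by means of narrow spikes that cannot be detected. This produces the last term in (2), and hence the jump.

We do not determine the exact constant at a fixed positive $\varepsilon$, the constant outside the regular case, or the behaviour at $a=a_c$. We make no claim about the cost of computing the band.

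Below, $c$ and $C$ are positive constants that do not depend on $n$, $j$ or $(s,L)\in\mathcal T$.

## 2. Analytic preliminaries

We use three elementary facts. The Taylor remainder of order $m$ of $g$ at distance $|t|$ is at most $[g]_s|t|^s$. If $\chi$ has compact support and $[\chi]_\gamma<\infty$, then $\sup_{s\le\gamma}[\chi]_s<\infty$. By scaling,
$$[g]_s\le\kappa,\quad\|g\|_2\le r\quad\Longrightarrow\quad|g(0)|\le A_s\kappa^{\frac1{2s+1}}r^{\frac{2s}{2s+1}}.\tag{3}$$

**Lemma 1.**

(a) Let $\chi$ be supported in $[-R,R]$, and let $u=\sum_ic_iw_i^s\chi((\cdot-x_i)/w_i)$ with $|c_i|\le L$. Suppose that the *cells* $[x_i-Qw_i,x_i+Qw_i]\subset[0,1]$ have disjoint interiors. If $Q\ge R$, then $[u]_s\le2L[\chi]_s$. If $Q\ge R(1+2^{1/\delta})$, then $[u]_s\le L[\chi]_s$.

(b) If $u$ is supported in $[0,\frac14]$ and $v$ in $[\frac12,1]$, then $[u+v]_s\le\max\{[v]_s,\ [u]_s+4\|v^{(m)}\|_\infty\}$.

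*Proof.* (a) Each term has seminorm at most $H=L[\chi]_s$, and the series converges in $C^m$. At most two terms contribute to $u^{(m)}(x)-u^{(m)}(y)$, which gives the first bound. If two terms $i\ne k$ contribute, then $|x-y|\ge(Q-R)(w_i+w_k)$, while the difference is at most $HR^\delta(w_i^\delta+w_k^\delta)$. This gives the second bound.

(b) Both functions contribute only when one point is in $[0,\frac14]$ and the other is in $[\frac12,1]$. In that case $4|x-y|^\delta\ge1$. ∎

**Lemma 2.**

(a) The supremum defining $A_s$ may be restricted to $C_c^\infty$. The function $s\mapsto A_s$ is bounded away from $0$ and $\infty$ on $[\underline\gamma,\overline\gamma]$. It is continuous on each interval $(m,m+1]$, and so is $s\mapsto[\varphi]_s$ for $\varphi\in C_c^\infty$.

(b) For each $r$, the functions in $C_c^\infty$ orthogonal to all polynomials of degree at most $r$ are dense in $L^2(\mathbb R)$.

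(c) There is a compactly supported $\chi$ with $[\chi]_\gamma\le1$ and $\max_{[0,1]}(\chi-K_0\chi)=\Lambda$.

*Proof.* (a) Mollifying $g\in L^2$ increases neither $[g]_s$ nor $\|g\|_2$, makes all derivatives bounded, and changes $g(0)$ as little as we wish. Now multiply by $\zeta(\cdot/R)$, where $\zeta\in C_c^\infty$ and $0\le\zeta\le\zeta(0)=1$. Leibniz's rule and the inequality $[uv]_\delta\le[u]_\delta\|v\|_\infty+\|u\|_\infty[v]_\delta$ show that the seminorm increases by at most $o(1)$ as $R\to\infty$. This proves the first claim.

On $(m,m+1]$, the function $s\mapsto[\varphi]_s$ is finite and is a supremum of continuous convex functions. It is therefore continuous. With the first claim, this gives lower semicontinuity of $A_s$. A fixed bump gives the uniform lower bound.

If $[g]_s\le1$ and $\|g\|_2\le1$, the Taylor polynomial of $g$ at $0$ has norm at most $1+\sqrt2$ in $L^2[-1,1]$. Its coefficients are therefore bounded, and so is $A_s$. Applying the Arzelà–Ascoli theorem and Fatou's lemma to near-maximizers gives upper semicontinuity on $(m,m+1]$.

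(b) Choose $e_0,\dots,e_r\in C_c^\infty(1,2)$ with $\int t^ke_i(t)\,dt=1\{i=k\}$ for $0\le k\le r$. For continuous compactly supported $u$, put
$$v_R(t)=\sum_{i\le r}\Big(\int x^iu(x)\,dx\Big)R^{-i-1}e_i(t/R).$$
The moments of $u-v_R$ vanish up to order $r$. Moreover $\|v_R\|_2$, $\|v_R\|_\infty$ and $[v_R]_\delta$ tend to $0$ as $R\to\infty$. Taking $u\in C_c^\infty$ proves (b).

(c) Let $m,\delta$ correspond to $\gamma$. Since $\Lambda<\infty$, the operator $K_0$ reproduces polynomials of degree at most $m$. We may therefore restrict the supremum defining $\Lambda$ to functions with $g(0)=\dots=g^{(m)}(0)=0$. By Arzelà–Ascoli it is attained at some $g$. Changing sign if necessary, we have $\max_{[0,1]}(g-K_0g)=\Lambda$.

Put $H=C_K+1$. Let $\pi(t)=t$ for $|t|\le H$, and $\pi(t)=\operatorname{sign}(t)(2H-|t|)_+$ otherwise. Then $u=g^{(m)}\circ\pi$ is supported in $[-2H,2H]$ and satisfies $[u]_\delta\le1$.

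Take $v_R$ from (b) with $r=m$. For large $R$ we have $[u-v_R]_\delta\le1$, because $u$ and $v_R$ are bounded and the distance between their supports tends to infinity. Integrate $u-v_R$ from $-\infty$ a total of $m$ times. The result $\chi$ has compact support, and on $[-H,H]$ it differs from $g$ by a polynomial of degree less than $m$. ∎

We also use a lacunary construction from [1]. Let $\xi$ be supported in $[-R,R]$, let $Q\ge\max\{R,C_K+1\}$ be an integer, and put
$$\Gamma^\xi_{s,J}(x)=\sum_{j\ge J}2^{-js}\xi(2^jx-3Q).$$
The cells $2^{-j}[2Q,4Q]$ have disjoint interiors. For $x\in2^{-j}(3Q+[0,1])$, the value of $K_jg(x)$ depends on $g$ only in the $j$th cell. Consequently, if $y\in2^{-J}\mathbb Z$ and $g=c\,\Gamma^\xi_{s,J}(\cdot-y)$ on $[y,y+4Q2^{-J}]\subset[0,1]$, then
$$b_j(g)\ge c\,b_0(\xi)2^{-js}\qquad(j\ge J).\tag{4}$$

Fix $\chi_0\in C_c^\infty(-1,1)$ with $b_0(\chi_0)=1$. For $\xi=\chi_0$ we always take $Q=Q_0:=C_K+1$. Let $f_0=c_0\Gamma^{\chi_0}_{\gamma,j_0}$, which is supported in $[0,\frac14]$. By Lemma 1 we can choose $c_0>0$ so that
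$$[f_0]_s\le\underline B/2\qquad(\underline\gamma\le s\le\gamma).\tag{5}$$
Any function equal to $f_0$ on $[0,\frac14]$ has $b_j\ge c_02^{-j\gamma}$ for $j\ge j_0$. We set $\varepsilon_0=c_0/\overline B$.

## 3. The size of $W_n$

With $v=2s+1$ and $V=2\gamma+1$, we have
$$q(s)=\frac{V+1-v-V/v}{4\gamma}.\tag{6}$$
Thus $q$ is strictly concave, $q(\gamma)=0$, and $q'(\gamma)=-1/V$. For $a<a_c$, the number $\gamma_*(a)$ is the larger root of $q=a$, and $\gamma_*$ is Lipschitz on compact subsets of $[0,a_c)$. For $a\ge a_c$ we have $\gamma_*(a)=\underline\gamma$. In particular $\gamma_n\to\gamma_\infty$. We also record that
$$\log\frac{\rho(s)}{\rho(s')}=\frac{N(s'-s)}{(2s+1)(2s'+1)}.\tag{7}$$

**Lemma 3.** In the setting of Theorem A:

(a) $N(\gamma-\gamma_n)\to\infty$.

(b) If $s\in[\underline\gamma,\gamma]$ and $\varepsilon_n2^{-js}\le C(2^{-j\gamma}+\rho(s))$ for all $j\ge j_0$, then $s\ge\gamma_n-C'/N$.

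(c) For each fixed $c>0$, $W_n(c\varepsilon_n)\asymp\rho(\gamma_n)$.

*Proof.* For large $n$, uniformly in $s\in[\underline\gamma,\gamma]$,
$$\nu^{q(s)}\le\inf_{j\ge j_0}2^{js}\big(2^{-j\gamma}+\rho(s)\big)\le C\nu^{q(s)}.\tag{8}$$
The first inequality follows from $x+y\ge x^{s/\gamma}y^{1-s/\gamma}$. For the second, choose $j$ with $2^{-j\gamma}\asymp\rho(s)$.

If $a>a_c$, then eventually $\gamma_n=\underline\gamma$, and by (8) every pair $(\underline\gamma,L)$ is $c\varepsilon_n$-feasible. All three claims follow.

Now let $a<a_c$. Since $\gamma-\gamma_n\ge q(\gamma_n)=a_n$ and $Na_n=\log(1/\varepsilon_n)\to\infty$, we get (a). By (8), the hypothesis of (b) implies $q(s)\le a_n+C/N$. Hence $s\ge\gamma_*(a_n+C/N)\ge\gamma_n-C'/N$.

Since $\psi_n(s,L)\asymp\rho(s)$, part (b) and (7) give the upper bound in (c). Conversely, for large $C$ the exponent $s=\gamma_*(a_n-C/N)=\gamma_n+O(1/N)$ is $c\varepsilon_n$-feasible with any $L$, by (8). ∎

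**Proof of Corollary B from Theorem A.** Let $a=0$ and fix $c>0$. By Lemma 3 and (7), only exponents $s=\gamma_n+u/N$ with $u$ bounded matter for $W_n(c\varepsilon_n)$. These satisfy $s<\gamma$ and $s\to\gamma$. Uniformly over them,
$$\inf_{j\ge j_0}2^{js}\big(\Lambda B2^{-j\gamma}+\psi_n(s,L)\big)\sim\Lambda B\,\nu^{q(s)}\sim\Lambda B\,\varepsilon_ne^{u/V}.$$
In the first equivalence, the lower bound follows as in (8). For the upper bound, take $2^{-j\gamma}\asymp M\rho(s)$, let $n\to\infty$, and then let $M\to\infty$. The second equivalence uses $q'(\gamma)=-1/V$.

Feasibility therefore reads $Le^{-u/V}\le(1+o(1))\Lambda B/c$. By (7) and Lemma 2(a),
$$\psi_n(s,2L)\sim\psi_n(\gamma,2Le^{-u/V})\,\frac{\rho(\gamma_n)}{\rho(\gamma)},\qquad\frac{\rho(\gamma_n)}{\rho(\gamma)}=\varepsilon_n^{-\gamma/(\gamma_nV)}.$$
Hence $W_n(c\varepsilon_n)\sim c^{-1/V}\psi_n(\gamma,2\Lambda B\varepsilon_n^{-\gamma/\gamma_n})$. Letting $\theta\uparrow1$ in Theorem A gives the first claim of part 1. The second follows from $\gamma/\gamma_n-1\sim Va_n/\gamma$.

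By (6), the equation $q=a$ is $v^2-2bv+V=0$. This gives part 2. At $a=a_c$ the two roots are $2\underline\gamma+1$ and $V/(2\underline\gamma+1)$, which gives part 4.

For part 3, the pair $(\underline\gamma,\overline B)$ is feasible, and only exponents $s=\underline\gamma+O(1/N)$ matter. If $\underline\gamma$ is not an integer, continuity of $A_s$ gives $W_n(c\varepsilon_n)\sim\psi_n(\underline\gamma,2\overline B)$. ∎

## 4. The band and the upper bounds

### 4.1 Construction

Fix a sequence $\phi_1,\phi_2,\dots\in C_c^\infty$ of unit $L^2$ norm with the following properties.

- **(T1)** $\int\phi_1\ne0$, and $\int t^k\phi_1(t)\,dt=0$ for integers $1\le k<\overline\gamma$.
- **(T2)** For each integer $R\ge1$, the members supported in $[-R,R]$ are dense in the unit sphere of $L^2[-R,R]$.
- **(T3)** The members orthogonal to all polynomials of degree less than $\overline\gamma$ are dense in the unit sphere of $L^2(\mathbb R)$.

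Lemma 2(b) makes (T3) possible.

Let $I=[-\eta_0,1+\eta_0]$, and write $\|\cdot\|_I$ for the supremum norm on $I$. Call a pair of positive integers $(i,l)$ *admissible* if $\phi_i$ is supported in $[-2^l\eta_0,2^l\eta_0]$. For such a pair put
$$\|g\|_{il}=\sup_{x\in I}\Big|\int2^{l/2}\phi_i(2^l(t-x))\,g(t)\,dt\Big|.$$
The same formula applies to $\dot Y=f+\sigma_n\dot W$. Set
$$\alpha_n=\min\Big\{\alpha,\frac1{\log n}\Big\},\qquad e_{il}=E\|\dot W\|_{il},\qquad t_{il}=\sqrt{2\log\frac{3i(i+1)l(l+1)}{\alpha_n}}.$$

Let $\mathcal C$ be the set of continuous $g$ such that, for all admissible $(i,l)$,
$$\|\dot Y-g\|_{il}\le\sigma_n(e_{il}+t_{il})\quad\text{and}\quad\|\dot Y-2g\|_{il}\le\|\dot Y\|_{il}+2\sigma_nt_{il}.\tag{9}$$
The band for a model $\mathcal F$ is
$$\mathcal B(x)=\Big[\inf_{g\in\mathcal C\cap\mathcal F}g(x),\ \sup_{g\in\mathcal C\cap\mathcal F}g(x)\Big],$$
with $\mathcal B(x)=\{0\}$ if the intersection is empty. Our models are analytic subsets of $C(\mathbb R)$, so the endpoints and the length are universally measurable.

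Inverting multiscale tests like the first one in (9) is standard; see Dümbgen [6]. His sup-norm bounds for shape-restricted curves of smoothness $s=1,2$ match up to a factor $2^{2s/(2s+1)}$. In our problem, the second test in (9) removes that factor.

**Lemma 4.** For every continuous $f$, $P_f(f\in\mathcal C)\ge1-\alpha_n$. Put $\lambda_{il}=\sigma_n(e_{il}+3t_{il})$. Whenever $f,g,g'\in\mathcal C$,
$$\|g-g'\|_{il}\le\lambda_{il}+\min\{\lambda_{il},\|f\|_{il}\}.\tag{10}$$
For fixed $i$, uniformly over admissible $l\le\log_2n$,
$$\lambda_{il}\le\sigma_n\big(\sqrt{2l\log2}+o(\sqrt{\log n})\big).\tag{11}$$

*Proof.* We use Gaussian concentration [8, Chapter 2]. Let $S$ be the supremum of a bounded separable Gaussian process, not necessarily centred, whose variances are at most $v^2$. Then each of $P(S>ES+vt)$ and $P(S<ES-vt)$ is at most $e^{-t^2/2}$.

The first test therefore rejects $g=f$ with probability at most $e^{-t_{il}^2/2}$. The variables $\|\dot Y\|_{il}=\|f+\sigma_n\dot W\|_{il}$ and $\|\dot Y-2f\|_{il}=\|f-\sigma_n\dot W\|_{il}$ have the same mean. Hence the second test rejects $g=f$ with probability at most $2e^{-t_{il}^2/2}$. The sum of these bounds over all $(i,l)$ is $\alpha_n$.

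The first test gives $\|g-g'\|_{il}\le2\lambda_{il}$. The second gives $2\|g-g'\|_{il}\le2\|\dot Y\|_{il}+4\sigma_nt_{il}$. Since $f\in\mathcal C$, we also have $\|\dot Y\|_{il}\le\|f\|_{il}+\sigma_n(e_{il}+t_{il})$. This proves (10).

Finally, $e_{il}$ is the expected maximum modulus of a fixed smooth stationary Gaussian process of unit variance, over an interval of length $2^l|I|$. Split this interval into unit intervals. Concentration and a union bound give $e_{il}\le\sqrt{2l\log2}+C_i$. Since $t_{il}=O(\sqrt{\log\log n})$, (11) follows. ∎

Thus the band is honest over $\mathcal F$. Since $\alpha_n\to0$, it suffices to bound its length deterministically on the event $f\in\mathcal C$, uniformly over $[f]_\gamma\le B$.

Smoothing with the kernel $\phi_1/\int\phi_1$ gives a first bound. For $g,g'\in\mathcal C$, exponents $s,s'\le\overline\gamma$, and admissible $l\le\log_2n$,
$$\|g-g'\|_I\le C\big([g]_s2^{-ls}+[g']_{s'}2^{-ls'}+(2^l\nu)^{1/2}\big).\tag{12}$$
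The exact constants come from the next lemma.

**Lemma 5.** Let $f_n,g_n,g_n'\in\mathcal C$, with $[f_n]_\gamma\le B$, and let $x_n\in[0,1]$. For a fixed $s>0$, let
$$h_n=2^{-l_n}=n^{-1/(2s+1)+o(1)},\qquad z_n=\Big(\frac{2\nu}{(2s+1)h_n}\Big)^{1/2}.$$
Suppose that $(g_n-g_n')(x_n+h_n\,\cdot)/z_n\to D$ locally uniformly along a subsequence. Then $\|D\|_2\le2$. If also $h_n^\gamma=o(z_n)$, then $\|D\|_2\le1$.

*Proof.* Fix $i$. By (11), $\lambda_{il_n}\le(1+o(1))z_nh_n^{1/2}$. A change of variables and (10) give
$$|\langle D,\phi_i\rangle|\le\limsup_n\frac{\|g_n-g_n'\|_{il_n}}{z_nh_n^{1/2}}\le2.$$
By (T2), $D\in L^2$ and $\|D\|_2\le2$.

If $\phi_i$ is as in (T3), Taylor's formula gives $\|f_n\|_{il_n}\le C_iBh_n^{\gamma+1/2}$. When $h_n^\gamma=o(z_n)$, the bound (10) then yields $|\langle D,\phi_i\rangle|\le1$. By (T3), $\|D\|_2\le1$. ∎

### 4.2 Proof of the upper bounds in Theorem A

**Step 1: the rate.** Let $f\in\mathcal C$ with $[f]_\gamma\le B$, and let $g\in\mathcal C\cap\mathcal S(s,L,\varepsilon_n)$ with $(s,L)\in\mathcal T$. By (12),
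$$\|g-f\|_I\le C\rho(\min\{s,\gamma\}).\tag{13}$$
Self-similarity of $g$ and (1) give, for $j\ge j_0$,
$$\varepsilon_nL2^{-js}\le\Lambda B2^{-j\gamma}+\sup_{[0,1]}|g-f|+\sup_{[0,1]}|K_j(g-f)|.\tag{14}$$
The last two terms are at most $C\|g-f\|_I$. By Lemma 3(b), $s\ge\gamma_n-C/N$; this is trivially true when $s>\gamma$. Hence $\|g-f\|_I\le C\rho(\gamma_n)$, which proves the upper bound in part 1.

Now assume the regular case. Choose a dyadic $h_n\asymp\nu^{1/(2\gamma_n+1)}$, and define $z_n$ as in Lemma 5 with $s=\gamma_\infty$. Then $z_n\asymp h_n^{\gamma_n}\asymp\rho(\gamma_n)$. By Lemma 3(a), $h_n^\gamma=o(z_n)$.

**Step 2: local limits.** Take sequences $f_n,g_n,s_n,L_n$ as in Step 1, and points $x_n\in[0,1]$. The numbers
$$\kappa_n=L_nh_n^{s_n}/z_n\asymp h_n^{s_n-\gamma_n}$$
are bounded, so we may pass to a subsequence on which $\kappa_n\to\kappa$. We claim that along a further subsequence, $D_n=(g_n-f_n)(x_n+h_n\,\cdot)/z_n$ converges locally uniformly to a function $D$ with
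$$[D]_{\gamma_\infty}\le\kappa,\qquad\|D\|_2\le1.\tag{15}$$

If $\kappa=0$, then $N(s_n-\gamma_n)\to\infty$, and (13) gives $D=0$.

If $\kappa>0$, then $s_n=\gamma_n+O(1/N)$. Thus $s_n<\gamma$ and $s_n\to\gamma_\infty$. By regularity, $\lceil s_n\rceil=\lceil\gamma_\infty\rceil$ eventually. Taylor expansion of $f_n$ and $g_n$ at $x_n$ gives
$$D_n=G_n+P_n+o(1)\quad\text{locally uniformly}.$$
Here $P_n$ is a polynomial of degree less than $\gamma$, and $G_n$ is the rescaled Taylor remainder of $g_n$. The $o(1)$ term is the rescaled remainder of $f_n$.

By Arzelà–Ascoli, a subsequence of $G_n$ converges to some $G$ with $[G]_{\gamma_\infty}\le\kappa$ and $|G(t)|\le\kappa|t|^{\gamma_\infty}$. By Step 1, $|D_n(t)|\le C$ for $|t|\le\eta_0/h_n$. So along a further subsequence $P_n\to P$, and $D=G+P$ is bounded on $\mathbb R$. It follows that $\deg P\le\gamma_\infty$. We also have $\deg P<\gamma$, so regularity gives $\deg P<\gamma_\infty$. Therefore $[D]_{\gamma_\infty}=[G]_{\gamma_\infty}\le\kappa$. Lemma 5 completes the proof of (15).

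When $\kappa>0$, the definitions and Lemma 2(a) also give
$$\psi_n(s_n,L_n)/z_n\to A_{\gamma_\infty}\kappa^{1/(2\gamma_\infty+1)}.\tag{16}$$

**Step 3: if $\kappa>0$, then $(s_n,L_n)$ is eventually $\theta\varepsilon_n$-feasible.** Put $u_n=g_n-f_n$. Apply Step 2, along arbitrary subsequences, with $x_n$ a maximizer of $|u_n|$ on $[0,1]$. By (3), (15) and (16),
$$\sup_{[0,1]}|u_n|\le(1+o(1))\,\psi_n(s_n,L_n).$$

The functions $K(x,x+\cdot)$, $x\in\mathbb R$, form a compact subset of $L^2[-C_K,C_K]$. Given $\eta>0$, property (T2) lets us approximate each of them within $\eta$ by a bounded multiple of one of finitely many $\phi_i$ supported in $[-C_K,C_K]$. By (10) and (11), for $j_0\le j\le\log_2n$,
$$\sup_{[0,1]}|K_ju_n|\le C\eta\|u_n\|_I+C_\eta(2^j\nu)^{1/2}.$$
For $2^{-j}\ge Mh_n$, the right side is at most $(C\eta+C_\eta M^{-1/2})z_n$. Choose $\eta$ small and then $M$ large. For these $j$, (14) becomes
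$$\varepsilon_nL_n2^{-js_n}\le\Lambda B2^{-j\gamma}+\theta^{-1}\psi_n(s_n,L_n).$$
For $2^{-j}<Mh_n$ the same inequality holds, because its left side is at most $C_M\varepsilon_nz_n=o(z_n)$. Multiplying by $\theta$ proves feasibility.

**Step 4: the length.** Suppose that the upper bound in part 2 fails for our band. Then, along a subsequence, there are $f_n$ as above, functions $g_n,g_n'\in\mathcal C\cap\mathcal F(\varepsilon_n)$, and points $x_n$ with
$$g_n(x_n)-g_n'(x_n)>\theta^{-1}W_n(\theta\varepsilon_n)\asymp z_n.$$
Step 2 gives limits $(\kappa,D)$ and $(\kappa',D')$. The numbers $\kappa$ and $\kappa'$ are not both zero. Let $(s_n,L_n)$ be the parameters associated with the larger one, which we denote by $\bar\kappa$.

We have $[D-D']_{\gamma_\infty}\le2\bar\kappa$. Lemma 5, applied to the pair $g_n,g_n'$, gives $\|D-D'\|_2\le1$. By (3), (16) and Step 3,
$$g_n(x_n)-g_n'(x_n)\le(1+o(1))\psi_n(s_n,2L_n)\le(1+o(1))W_n(\theta\varepsilon_n).$$
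This is a contradiction. ∎

## 5. The lower bounds

Both parts of the next lemma are known. Part (a) underlies [12], and part (b) lies just below the sparse detection boundary of Ingster [10] and Donoho and Jin [5]. We include the short proofs.

**Lemma 6.** Let $v_1,\dots,v_d$ be orthogonal functions supported in $[0,1]$, with $\|v_k\|_2=\mu\sigma_n$. Fix $\tau\in(0,1)$.

(a) If $\mu^2\le2\tau\log d$, then $d^{-1}\sum_kP_{f+v_k}$ is within $3d^{-c}$ of $P_f$ in total variation, where $c=c(\tau)>0$.

(b) Suppose that $\mu^2\le\frac\tau2\log d$, and let the $\omega_k$ be independent Bernoulli variables with mean $p=d^{-3/4}$. Then the total variation distance between $E_\omega P_{f+\sum_k\omega_kv_k}$ and $P_f$ tends to $0$ as $d\to\infty$.

*Proof.* (a) Under $P_f$, the likelihood ratio is the mean $\bar X$ of $d$ independent copies of $X=e^{\mu Z-\mu^2/2}$, with $Z$ standard normal. Choose $r\in(1,2]$ with $r\tau<1$. Then
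$$\eta:=d^{1-r}EX^r\le d^{-(r-1)(1-r\tau)}.$$
Write $X=\min(X,d)+(X-d)_+$. Since $\min(X,d)^2\le d^{2-r}X^r$ and $(X-d)_+\le d^{1-r}X^r$, we get $E|\bar X-1|\le\sqrt\eta+2\eta$.

(b) The $\chi^2$ divergence is $(1+p^2(e^{\mu^2}-1))^d-1\le\exp(d^{(\tau-1)/2})-1\to0$. ∎

We now prove the lower bounds in Theorem A. We construct a function $f\in\mathcal S(\gamma,B,\varepsilon_0)$ and two priors on $\mathcal F(\varepsilon_n)$ that cannot be distinguished from it.

**Step 1: parameters.** In the regular case, let $0<\theta<\theta'<1$ be arbitrary. By Lemma 2(a), choose $\varphi\in C_c^\infty$ with
$$\|\varphi\|_2<1,\qquad[\varphi]_{\gamma_\infty}<1,\qquad\varphi(0)>\theta'A_{\gamma_\infty}.$$
In the non-regular case, choose $\varphi\in C_c^\infty$ with $\varphi(0)>0$, $\|\varphi\|_2<1$ and $\sup_{s\le\gamma}[\varphi]_s\le\frac18$. Then take $0<\theta<\theta'<1$ so small that $\varphi(0)>\theta'A_s$ on $[\underline\gamma,\gamma]$.

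In both cases it suffices, by Lemma 3(c), to prove that $R_n\ge\theta W_n(\varepsilon_n/\theta)$ for large $n$.

Choose an $(\varepsilon_n/\theta)$-feasible pair $(s,L)$, depending on $n$, with $\psi_n(s,2L)\sim W_n(\varepsilon_n/\theta)$. By Lemma 3 and (7), $s=\gamma_n+O(1/N)$. Thus $s<\gamma$ and $s\to\gamma_\infty$. For large $n$ we have $\varphi(0)\ge\theta'A_s$, and in the regular case also $[\varphi]_s\le1-c$.

Define $w$ by $L^2w^{2s+1}=2\nu/(2s+1)$, so that $\psi_n(s,L)=A_sLw^s$. The *spike* at $x$ is
$$S_x=Lw^s\varphi((\cdot-x)/w).$$
Fix $\tau\in(\|\varphi\|_2^2,1)$. For large $n$,
$$S_x(x)\ge\theta'\psi_n(s,L),\qquad\|S_x\|_2^2/\sigma_n^2\le2\tau\log d\quad\text{whenever }d\ge\frac c{w\log^2n}.\tag{17}$$

A *half spike* is defined in the same way, with $w'=4^{-1/(2s+1)}w$ in place of $w$. Its $L^2$ norm is half that of a spike. Its central value $\Delta=L(w')^s\varphi(0)$ satisfies
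$$2\Delta\ge\theta'\psi_n(s,2L).\tag{18}$$

Take $\chi$ from Lemma 2(c). By continuity, $\chi-K_0\chi\ge\theta\Lambda$ on some interval $U\subset[0,1]$ of positive length.

Fix an integer $Q\ge C_K+1$ exceeding the support radii of $\chi$ and $\varphi$. Take it large enough that the sharper bound of Lemma 1(a) applies to $\chi$ at exponent $\gamma$ and, in the regular case, to $\varphi$ at exponent $s$. This is possible because in the regular case $\delta$ stays bounded away from $0$.

Let $M$ be a large constant, and let $J$ be the least integer with $2^{-J}<Mw$. Put
$$\mathcal J=\{j_0\le j<J:\ \varepsilon_nL2^{-js}>c_02^{-j\gamma}\}.$$
This set has $O(\log n)$ elements. Each satisfies $2^{-j(\gamma-s)}\le C\varepsilon_n$, so $\min\mathcal J\to\infty$, with the convention $\min\emptyset=\infty$.

**Step 2: the function $f$.** Fix disjoint intervals $I_j\subset[\frac12,\frac58]$ of length $c/j^2$. For $j\in\mathcal J$, place in $I_j$ at least $c'2^j/j^2$ *teeth*
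$$B2^{-j\gamma}\chi(2^j\cdot-k),\qquad k\in\mathbb Z,$$
whose cells $2^{-j}[k-Q,k+Q]\subset I_j$ have disjoint interiors. Let $F$ be the sum of all the teeth, and let $f=f_0+F$.

Lemma 1(a) gives $[F]_\gamma\le B$ and $[F]_s=O(\varepsilon_n)$. Also $\|F^{(\lceil\gamma\rceil-1)}\|_\infty\to0$. By Lemma 1(b) and (5), $[f]_\gamma\le B$ for large $n$. Hence $f\in\mathcal S(\gamma,B,\varepsilon_0)$.

**Step 3: the priors.** We add three independent random perturbations to $f$.

(i) *One spike for each $j\in\mathcal J$.* Let $U_j$ be the union of the intervals $2^{-j}(k+U)$ over the teeth of level $j$. On $U_j$ we have $f-K_jf\ge\theta\Lambda B2^{-j\gamma}$. If $M$ is large, $U_j$ contains at least $c/(j^2w)$ disjoint intervals of length $2Qw$. Choose one uniformly, independently for each $j$, and add the spike at its centre $x_j$.

(ii) *A tail.* Choose $y$ uniformly among the multiples of $4Q_02^{-J}$ for which $[y,y+4Q_02^{-J}]\subset[\frac58,\frac34]$. There are at least $c/w$ choices. Add
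$$T=\varepsilon_nL\,\Gamma^{\chi_0}_{s,J}(\cdot-y).$$
It satisfies $[T]_s=O(\varepsilon_n)$ and $\|T\|_2^2=O(\varepsilon_n^2w^{2s+1})=o(\nu)$.

(iii) *Sparse half spikes.* Take $d\asymp1/w$ disjoint intervals of length $2Qw'$ in $[\frac34,1]$, with centres $y_1,\dots,y_d$. At $y_k$ add $\pm\omega_k$ times a half spike, where the $\omega_k$ are as in Lemma 6(b). The sign is the same for all $k$.

The two signs give two priors on the resulting function $g$. Let $\bar P_\pm$ be the corresponding laws of $Y$.

The $O(\log n)$ random components are independent and occupy disjoint regions. The total variation distance between $\bar P_\pm$ and $P_f$ is therefore at most the sum of the distances for the separate components. By (17) and Lemma 6,
$$\|\bar P_\pm-P_f\|_{TV}\le C(\log n)n^{-c}+o(1)\to0.\tag{19}$$

**Step 4: every such $g$ lies in $\mathcal S(s,L,\varepsilon_n)$.** Write $g=f_0+F+T+H$, where $H$ is the sum of all spikes and signed half spikes.

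In the regular case, Lemma 1(a) gives $[H]_s\le(1-c)L$, and $\|H^{(m)}\|_\infty=O(w^\delta)\to0$. By Lemma 1(b) and (5), $[f_0+H]_s\le(1-c')L$. In the non-regular case, $[f_0+H]_s\le L/2+L/4$. Since $[F+T]_s\to0$, in both cases $[g]_s\le L$ for large $n$.

It remains to check that $b_j(g)\ge\varepsilon_nL2^{-js}$ for all $j\ge j_0$. For $j\ge J$, this follows from (4) applied to $T$. For $j<J$ outside $\mathcal J$, it follows from $b_j(g)\ge c_02^{-j\gamma}$.

Let $j\in\mathcal J$. Within distance $C_K2^{-j}$ of $x_j$ we have $g=f+S_{x_j}$. By Cauchy–Schwarz,
$$|K_jS_{x_j}(x_j)|\le C2^{j/2}\|S_{x_j}\|_2\le CM^{-1/2}\psi_n(s,L)\le(\theta'-\theta)\psi_n(s,L),$$
provided $M$ is large. By (17) and feasibility,
$$b_j(g)\ge\theta\big(\Lambda B2^{-j\gamma}+\psi_n(s,L)\big)\ge\varepsilon_nL2^{-js}.$$

**Step 5: an honest band must contain both $\Delta$ and $-\Delta$ at some point.** Let $\mathcal B$ be honest over $\mathcal F(\varepsilon_n)$. Let $v_k$ be the half spike at $y_k$, and put
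$$\mu=\|v_k\|_2/\sigma_n,\qquad Z_k=\frac{\int v_k\,dY}{\sigma_n\|v_k\|_2}.$$
Under either prior, conditionally on $Y$, the $\omega_k$ are independent with odds $\frac p{1-p}e^{\pm\mu Z_k-\mu^2/2}$. Since $\mu^2\le\frac\tau2\log d$, on $\{|Z_k|\le1\}$ we have
$$P(\omega_k=1\mid Y)\ge\pi_n:=d^{-3/4-\tau/4-o(1)},\qquad d\pi_n\to\infty.$$

Let $E_\pm$ be the event that at least $d/3$ indices $k$ satisfy both $|Z_k|\le1$ and $\pm\Delta\notin\mathcal B(y_k)$. If $\omega_k=1$, then $g(y_k)=\pm\Delta$. So on $E_\pm$, the conditional probability that $\mathcal B$ covers $g$ is at most $(1-\pi_n)^{d/3}\to0$. Honesty gives $\bar P_\pm(E_\pm)\le\alpha+o(1)$. By (19),
$$P_f(E_+\cup E_-)\le2\alpha+o(1).$$

Under $P_f$ the $Z_k$ are independent standard normal variables. Since $P(|Z_k|\le1)>2/3$, with probability tending to one at least $2d/3$ of them lie in $[-1,1]$. When this happens and neither $E_+$ nor $E_-$ occurs, some $\mathcal B(y_k)$ contains both $\Delta$ and $-\Delta$. Hence
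$$P_f(\text{length of }\mathcal B<2\Delta)\le2\alpha+o(1)<\beta,$$
uniformly over honest bands. By (18), $R_n\ge2\Delta\ge\theta W_n(\varepsilon_n/\theta)$ for large $n$. This completes the proof of Theorem A. ∎

## 6. Proofs of Theorem C and Corollary D

**Upper bounds in Theorem C.** Use the band of Section 4.1 for the stated model. Work on the event $f\in\mathcal C$, where $[f]_\gamma\le B$. In part 1 put $L_n=B$.

We first show that every $g\in\mathcal C$ in the model has $[g]_\gamma\le(1+o(1))L_n$. This needs proof only in part 2, and only when $\varepsilon_n=\Lambda B/L_n=n^{-o(1)}$. Let $g\in\mathcal C\cap\mathcal S(\gamma,L,\varepsilon_n)$. Use (12) with $2^{-l}\asymp\nu^{1/(2\gamma+1)}$, and (14) with $j=j_0$. This gives
$$\varepsilon_nL\le\Lambda B+C(L+1)\rho(\gamma),$$
with $C$ independent of $L$. Since $\rho(\gamma)=o(\varepsilon_n)$, we get $L\le(1+o(1))L_n$.

Choose a dyadic $h_n\asymp(\nu/L_n^2)^{1/(2\gamma+1)}$, and take $z_n$ as in Lemma 5 with $s=\gamma$. Then $\kappa_n=L_nh_n^\gamma/z_n\asymp1$.

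Let $g_n,g_n'\in\mathcal C$ belong to the model, and let $x_n\in[0,1]$. By (12), the functions $(g_n-g_n')(x_n+h_n\,\cdot)/z_n$ are uniformly bounded on compact sets. Their $\gamma$-seminorms are at most $(2+o(1))\kappa_n$. So every subsequence has a further subsequence along which $\kappa_n\to\kappa$ and these functions converge locally uniformly to some $D$ with $[D]_\gamma\le2\kappa$.

Lemma 5 gives $\|D\|_2\le2$. By (3), the length is at most $(2+o(1))\psi_n(\gamma,L_n)$. If $L_n\to\infty$, then $h_n^\gamma=o(z_n)$, so $\|D\|_2\le1$. The length is then at most $(1+o(1))\psi_n(\gamma,2L_n)$.

**Lower bounds in Theorem C.** Fix $\theta'<1$. Define spikes and half spikes as in the regular case of Section 5, with $\gamma$ in place of $\gamma_\infty$ and with $(s,L)=(\gamma,L_n)$. Since $L_n=n^{o(1)}$, the bounds (17) and (18) remain valid.

For part 1, let $g=f_0+\sum_{k\le d}\omega_kS_{y_k}$, where the $d\asymp1/w$ spikes have disjoint cells in $[\frac12,1]$ and the $\omega_k$ are independent uniform signs. By Lemma 1, $g\in\mathcal S(\gamma,B,\varepsilon_0)$ for large $n$.

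Define $\mu$ and $Z_k$ as in Step 5, now using full spikes. Under the mixture, the $Z_k$ are independent and
$$P(|Z_k|\le1/\mu)\ge c\mu^{-1}e^{-\mu^2/2}\ge d^{-\tau-o(1)}.$$
The number of indices with $|Z_k|\le1/\mu$ therefore tends to infinity in probability. Given $Y$, the signs at these indices are independent, with odds in $[e^{-2},e^2]$. A band shorter than $2\theta'\psi_n(\gamma,B)$ excludes one of the two possible values at each $y_k$, so its conditional coverage probability tends to $0$ in probability.

An honest band is thus this short with mixture probability at most $\alpha+o(1)<\beta$. The same bound then holds under $P_g$ for some $g$ in the support of the prior. Letting $\theta'\uparrow1$ proves part 1.

For part 2, let $f=B\,\Gamma^\chi_{\gamma,j_0}$, with $\chi$ from Lemma 2(c). In this series, choose the cell constant $Q$ large enough for the sharper bound in Lemma 1(a); it depends only on $K$ and $\gamma$. If $2^{j_0}\ge16Q$, then $f$ is supported in $[0,\frac14]$, and (4) gives $f\in\mathcal S(\gamma,B,\Lambda)$.

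Add only the sparse half spikes of Step 3(iii). For large $n$, the resulting functions satisfy
$$[g]_\gamma\le B+[\varphi]_\gamma L_n\le L_n,\qquad b_j(g)\ge\Lambda B2^{-j\gamma}\ge\varepsilon_nL_n2^{-j\gamma}.$$
So they belong to the model. Lemma 6(b) and Step 5 give the lower bound $\theta'\psi_n(\gamma,2L_n)$. Let $\theta'\uparrow1$. ∎

**Proof of Corollary D.** By Theorem C(1), it suffices to show that
$$\lim_{\varepsilon\downarrow0}\ \limsup_{n\to\infty}\ \Big|\frac{R_n^*(\mathcal S_\varepsilon,\mathcal F(\varepsilon))}{\psi_n(\gamma,2\Lambda B/\varepsilon)}-1\Big|=0.$$
Suppose not. Then there are $\varepsilon^{(k)}\downarrow0$ and $n_k\uparrow\infty$ along which the ratio stays away from $1$. We may take $n_k$ so large that $\log^2(1/\varepsilon^{(k)})=o(\log n_k)$. Setting $\varepsilon_n=\varepsilon_n'=\varepsilon^{(k)}$ for $n_k\le n<n_{k+1}$ contradicts Corollary B(1) with $t=0$. ∎
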